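\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calM}{\mathcal M}
\newcommand{\calT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Hilbert's irreducibility theorem for Markoff triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thin subset of the Markoff surface is shown to contain only $O((\log B)^{3/2+\eps})$ of the roughly $(\log B)^2$ Markoff triples of height at most $B$. We also prove a power saving bound for the Markoff numbers that are perfect powers. Neither result assumes that the Markoff graphs are expanders.
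\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is Hilbert's irreducibility theorem when the specializations are restricted to Markoff triples. Our main bound, which applies to an arbitrary thin set, is stated in \S\ref{SS:thin} and compared there with earlier work. In \S\ref{SS:powers} we turn to perfect powers, where infinitely many thin sets have to be handled at once.

\subsection{Thin sets of Markoff triples}\label{SS:thin}
Let $S$ be the affine surface over $\QQ$ given by
\[
x_1^2+x_2^2+x_3^2=3x_1x_2x_3 .
\]
A \emph{Markoff triple} is a solution in positive integers, and its entries are \emph{Markoff numbers}. Let $\calT(B)$ be the set of Markoff triples whose entries are at most $B$. Zagier \cite{Zagier} proved that $|\calT(B)|$ is asymptotic to a positive constant times $(\log B)^2$.

A subset of $S(\QQ)$ is \emph{thin} if it lies in a finite union of curves and of sets $\pi(S'(\QQ))$, where $S'$ is a geometrically irreducible surface and $\pi\colon S'\to S$ is dominant of degree at least $2$.

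\begin{thm}\label{T:main}
Let $\Omega\subseteq S(\QQ)$ be a thin set. For every $\eps>0$ and $B\geq 3$, we have
\[
|\calT(B)\cap\Omega|\ll_{\Omega,\eps}(\log B)^{3/2+\eps}.
\]
\end{thm}

The points at which a Galois group drops under specialization form a thin set \cite[\S3.3]{Serre}. In terms of polynomials, the theorem therefore reads as follows.

\begin{cor}
Let $f\in\QQ(S)[T]$ be a separable polynomial with Galois group $G$ over $\QQ(S)$. For all but $O_{f,\eps}((\log B)^{3/2+\eps})$ of the triples in $\calT(B)$, the specialization of $f$ is defined, is separable, and has Galois group $G$ over $\QQ$.
\end{cor}

\begin{example}
Let $p\in\QQ[T]$ have degree at least $2$. The generic fiber of $x_3\colon S\to\mathbb A^1$ is a smooth conic, so $p(T)-x_3$ is irreducible over $\Qbar(S)$. Hence only $O((\log B)^{3/2+\eps})$ triples in $\calT(B)$ have an entry in $p(\QQ)$. This applies to squares, to triangular numbers, and to numbers of the form $n^2+1$.
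\end{example}

The study of thin sets on simply connected varieties that need not be rational was taken up by Corvaja and Zannier \cite{CZ17}. Coccia \cite{Coccia} proved that the integral points of a smooth affine cubic surface are not thin once the ground ring is suitably enlarged. Such results do not bound the proportion of points in a given thin set.

For orbits of linear groups, one gets good bounds by sieving, since the congruence quotients are expanders; see \cite{LM} for powers and \cite{BSG} for thin sets. The Markoff triples form an orbit of a nonlinear group. Bourgain, Gamburd and Sarnak \cite{BGS1,BGS2} showed that this group is transitive on the non-zero points of $S(\mathbb F_p)$ for most primes $p$, and deduced that almost all Markoff numbers are composite. Chen \cite{Chen} extended the transitivity to all large $p$. A power saving from this sieve would need a spectral gap for the associated graphs, and whether they are expanders is an open question. As far as we know, no bound $(\log B)^{2-\delta}$ with $\delta>0$ was previously available, even for the Markoff numbers that are squares. Our proof makes no use of equidistribution modulo primes.

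\begin{remark}
The curve $x_1=1$ contains $\gg\log B$ points of $\calT(B)$, so the exponent in Theorem~\ref{T:main} cannot be taken below $1$. We do not claim that $3/2$ is optimal.
\end{remark}

\subsection{Perfect powers}\label{SS:powers}
Every Markoff number is the largest entry of some triple. We count triples rather than numbers, so the uniqueness conjecture of Frobenius plays no role. The triple $(2,29,169)$ shows that perfect powers do occur.

\begin{thm}\label{T:powers}
There is an absolute constant $\delta>0$ such that only $O((\log B)^{2-\delta})$ triples in $\calT(B)$ have a perfect power as their largest entry.
\end{thm}

The perfect powers do not form a thin set, and the exponent may be as large as a multiple of $\log B$. So Theorem~\ref{T:powers} does not follow from Theorem~\ref{T:main}. For small exponents we use the following uniform bound.

\begin{prop}\label{P:uniform}
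There is an absolute constant $C$ such that, for every prime $q$ and every $\eps>0$, the number of triples in $\calT(B)$ whose largest entry is a $q$-th power is $O_\eps(q^C(\log B)^{3/2+\eps})$.
\end{prop}

The largest exponents are treated with linear forms in logarithms. Pairing an irreducibility bound that is uniform in a prime with a transcendence estimate for the large primes is the scheme used by Duke \cite{Duke} and Zywina \cite{Zywina} for Galois images of elliptic curves. Here the two ranges do not meet, and a third argument is needed between them. We do not prove that the number of perfect powers is finite.

\subsection{Overview}
The Markoff triples form a tree, and the descendants of a triple are given by polynomials in its entries. These polynomials have simple expansions at infinity, which we describe in \S\ref{S:tree}; the expansion of the largest entry in terms of the other two was also used in \cite{CZ06}. In \S\ref{S:good} we cut the tree into subtrees whose roots satisfy no polynomial relation of moderate degree and height.

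Suppose that many descendants of one such root lift to a cover of $S$. Then the root lifts to a fiber product of translates of that cover. This fiber product has large degree but bounded ramification at infinity. Runge's method, in the form given in \S\ref{S:Runge}, then produces a relation at the root, which is a contradiction. Theorem~\ref{T:main} is deduced in \S\ref{S:proof}, and the results of \S\ref{SS:powers} in \S\ref{S:powers}.

The plan of showing that exceptional specializations cannot cluster goes back to D\"orge \cite{Dorge}. For Runge's method on curves and in higher dimension, see \cite{Bombieri} and \cite{Levin}.

\subsection*{Notation}
For $w=(a,b)\in\ZZ^2$, we put $|w|=|a|+|b|$. The matrix with columns $u$ and $v$ is written $(u,v)$. The letter $L$ denotes a large integer, $\eps$ a small positive number, and $e$ a ramification index. Implied constants may always depend on $\eps$; other dependence is indicated where it occurs.

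\section{The Markoff tree}\label{S:tree}

\subsection{Reinterpretation}
Multiplication by $3$ identifies $S$ with the surface
\[
V\colon\quad x^2+y^2+z^2=xyz,
\]
and the Markoff triples with the set $\calM$ of points of $V$ with positive integer coordinates. Let $\ZZ[V]$ be the coordinate ring of $V$ over $\ZZ$. For $P\in\calM$, let $H(P)$ be its largest coordinate.

We recall some classical facts, for which see \cite{Aigner} and \cite{Bowditch}. To each primitive $w\in\ZZ^2$ is attached a \emph{trace function} $T_w=T_{-w}\in\ZZ[V]$. One has $T_{(1,0)}=x$, $T_{(0,1)}=y$, $T_{(1,1)}=z$, and
\begin{equation}\label{E:Fricke}
T_{u+v}+T_{u-v}=T_uT_v,\qquad T_{u+v}T_{u-v}=T_u^2+T_v^2
\end{equation}
for every $g=(u,v)\in\GL_2(\ZZ)$. The map $\Phi_g=(T_u,T_v,T_{u+v})$ is an automorphism of $V$ that preserves $\calM$, and $T_w\circ\Phi_g=T_{gw}$. The permutations of the coordinates are among these automorphisms. Define
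\[
t(w)=T_w(3,3,6)\qquad\text{and}\qquad P_g=\Phi_g(3,3,6),
\]
so that $P_{rg}=\Phi_g(P_r)$.

A \emph{node} is a matrix $g=(u,v)\in\SL_2(\ZZ)$ with non-negative entries. The nodes form a binary tree rooted at the identity, in which the children of $(u,v)$ are $(u,u+v)$ and $(u+v,v)$. The \emph{descendants} of a node $r$ are the products $rg$ with $g$ a node; they include $r$. The map $(u,v)\mapsto u+v$ is a bijection from the nodes to the primitive vectors with positive entries. By Markoff's theorem, every point of $\calM$ other than $(3,3,3)$ is a permutation of $P_g$ for some node $g$.

The \emph{type} of a node $g=(u,v)$ is the pair $(|u|,|v|)$, and its \emph{length} is $|g|=|u|+|v|$. The Euclidean algorithm shows that a node is determined by its type.

\subsection{Expansions at infinity}
Let
\[
\psi(s)=\tfrac12\big(1+\sqrt{1-4s}\big)=1-s-s^2-2s^3-\cdots\in\ZZ[[s]].
\]
For $|s|\leq 2/9$, we have $|\psi(s)-1|\leq 1/3$ and $|\log\psi(s)|\leq2|s|$. The \emph{principal branch} of $V(\CC)$ is defined by $|x|,|y|\geq3$ and $z=xy\,\psi(x^{-2}+y^{-2})$. It contains $(3,3,6)$. This formula for $z$ also embeds $\ZZ[V]$ in the ring of Laurent series in $1/x$ and $1/y$.

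\begin{lemma}\label{L:expansion}
Let $w=(a,b)$ be primitive with $a,b\geq0$.
\begin{enumerate}
\item[(i)] On all of $V(\CC)$, we have $|T_w|\leq 2^{|w|-1}\max(1,|x|)^a\max(1,|y|)^b$.
\item[(ii)] For every node $g$, the map $\Phi_g$ sends the principal branch into itself.
\item[(iii)] On the principal branch $T_w=x^ay^bU_w$, where $U_w\in\ZZ[[1/x,1/y]]$ has constant term $1$ and
\[
|\log U_w|\leq 4(|w|-1)/\min(|x|,|y|)^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the tree. For a node $(u,v)$, the roots of $Z^2-T_uT_vZ+T_u^2+T_v^2$ are $T_{u\pm v}$. Each has absolute value at most $2\max(1,|T_u|)\max(1,|T_v|)$, which gives (i).

On the principal branch we have $|z|\geq\frac23|xy|\geq2\max(|x|,|y|)$. One of the two numbers $y$ and $xz-y$ equals $xz\,\psi(x^{-2}+z^{-2})$, and $y$ is too small. So $(x,z,xz-y)$ lies on the principal branch, and similarly for $(z,y,yz-x)$. This gives (ii), and shows that $|T_w|\geq\min(|x|,|y|)$. Part (iii) now follows from $U_{u+v}=U_uU_v\,\psi(T_u^{-2}+T_v^{-2})$.
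\end{proof}

For a node $(u,v)$, part (ii) gives $\frac23t(u)t(v)\leq t(u+v)\leq t(u)t(v)$. Hence
\begin{equation}\label{E:growth}
2^{|w|}\leq t(w)\leq3^{|w|}
\end{equation}
for all $w$ as in the lemma. In particular, a node $g$ with $H(P_g)\leq2^L$ has length at most $L$.

\begin{lemma}\label{L:proportional}
If the node $(u,v)$ has type $(m,n)$, then $|n\log t(u)-m\log t(v)|\leq m+n$.
\end{lemma}
\begin{proof}
The left side is zero at the identity. On passing to the child $(u,u+v)$ it changes by at most $m\log\frac32$, while the right side grows by $m$. The other child is symmetric.
\end{proof}

\subsection{Curves on $V$}
Let $\Gamma$ be an irreducible curve in $V_{\Qbar}$. A \emph{place at infinity} of $\Gamma$ is a place of its function field at which one of $x,y,z$ has a pole. There is at least one, and there are finitely many. For more general results in the spirit of the next lemma, see \cite{Whang}.

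\begin{lemma}\label{L:slope}
At each place at infinity of $\Gamma$, there is exactly one pair $\pm w$ of primitive vectors for which $T_w$ has no pole.
\end{lemma}
\begin{proof}
Let $d(w)\geq0$ be the order of the pole of $T_w$. Choose a basis $(u,v)$ that minimizes $d(u)+d(v)+d(u+v)$, arranged so that $d(u)\leq d(v)\leq d(u+v)$. By minimality, $d(u-v)\geq d(u+v)$. Suppose that $d(u)>0$. By the first identity in \eqref{E:Fricke}, one of $d(u\pm v)$ is at least $d(u)+d(v)$. Then $T_{u+v}T_{u-v}$ has a pole of order greater than $2d(v)$, which contradicts the second identity. So $d(u)=0$.

Put $v_j=v+ju$. If some $d(v_j)$ were zero, then $d(u+v_j)$ would also be zero by \eqref{E:Fricke}. This is impossible, since $T_u$, $T_{v_j}$ and $T_{u+v_j}$ generate $\ZZ[V]$. Induction with the first identity now gives
\[
d(av_j+bv_{j+1})=a\,d(v_j)+b\,d(v_{j+1})>0
\]
for coprime $a,b\geq0$. Up to sign, every primitive vector other than $\pm u$ has this form.
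\end{proof}

Let $\Sigma(\Gamma)$ be the finite non-empty set of vectors that arise in this way from the places at infinity of $\Gamma$. Since $T_w\circ\Phi_g=T_{gw}$, we have
\begin{equation}\label{E:equivariant}
\Sigma(\Phi_g^{-1}(\Gamma))=g\,\Sigma(\Gamma).
\end{equation}

\begin{lemma}\label{L:independent}
For each primitive $w$, there is a curve in $V_{\Qbar}$ along which $T_w$ has a simple zero and no $T_{w'}$ with $w'\neq\pm w$ vanishes.
\end{lemma}
\begin{proof}
After an automorphism we may assume that $T_w=z$. Take one of the two lines $z=x^2+y^2=0$ and apply Lemma~\ref{L:slope}.
\end{proof}

\section{Good nodes}\label{S:good}
Throughout the rest of the paper, $r$ denotes a node, $(m,n)$ is its type, and
\[
\mu=\min(m,n),\qquad\lambda(D)=\frac{D\log D}{\mu}.
\]
We only use $\lambda(D)$ for $D\geq|r|$. In that range $\lambda(D)\geq2\log D$ and $\lambda(D)+\lambda(D')\leq\lambda(D+D')$.

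We say that $r$ is \emph{$D$-good} if $|r|\leq D$ and
\[
|am+bn|\geq\lambda(D)\qquad\text{for all }(a,b)\in\ZZ^2-\{0\}\text{ with }|a|m\leq D\text{ and }|b|n\leq D.
\]
Such a node satisfies $\mu^2\geq D\log D$, and it is $D'$-good whenever $|r|\leq D'\leq D$.

\subsection{Counting}
\begin{lemma}\label{L:count}
Let $D\geq L$.
\begin{enumerate}
\item[(i)] For a given value of $\mu$, the number of nodes of length at most $L$ that are not $D$-good is $O(\min(D,D^{2+\eps}\mu^{-2}))$.
\item[(ii)] There is a set of $O(D^{3/2+\eps})$ nodes, each $D$-good and of length at most $L$, whose descendants include all but $O(D^{3/2+\eps})$ of the nodes of length at most $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may suppose that $m=\mu$, and we count the values of $n$. There are at most $D$ of them, which suffices if $\mu^2\leq D\log D$. Otherwise $\lambda(D)<\mu$, so a pair $(a,b)$ that violates the definition has $b\neq0$. Then $|b|n$ is a positive integer up to $D$ that lies within $\lambda(D)$ of a multiple of $\mu$. There are $O(\lambda(D)D/\mu)$ such integers, and each has $O(D^{\eps/2})$ divisors.

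Summing over $\mu$, we find that $O(D^{3/2+\eps})$ nodes of length at most $L$ are not $D$-good. Every other node of length at most $L$ descends from a $D$-good node that is either the identity or a child of one of these. This gives (ii).
\end{proof}

\subsection{Non-vanishing}
Let $f$ be an element of a domain containing $\ZZ[x,y]$, and let $D\geq|r|$. We say that $f$ has \emph{size at most $D$} (with respect to $r$) if $f$ is integral over $\ZZ[x,y]$ and
\[
|\chi(f)|\leq\exp(\lambda(D))\,s^D
\]
for every $s\geq1$ and every ring homomorphism $\chi\colon\ZZ[x,y][f]\to\CC$ with $|\chi(x)|\leq s^m$ and $|\chi(y)|\leq s^n$. The possible values $\chi(f)$ are the roots of the specialized minimal polynomial of $f$. Homomorphisms to $\CC$ extend along integral extensions, so sums and products can be estimated in the obvious way. In particular, sizes add under multiplication.

If $w=(a,b)$ is primitive with $a,b\geq0$, then $|rw|=am+bn$. So Lemma~\ref{L:expansion}(i) gives
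\begin{equation}\label{E:size}
T_w\text{ has size at most }L\qquad\text{whenever }|r|\leq L\text{ and }|rw|\leq L.
\end{equation}

\begin{lemma}\label{L:nonvanishing}
Let $f\neq0$ have size at most $D$, and degree at most $R$ over $\QQ(x,y)$. Suppose that $r=(u,v)$ is $10RD$-good. Then $\chi(f)\neq0$ for every homomorphism $\chi$ with $\chi(x)=t(u)$ and $\chi(y)=t(v)$.
\end{lemma}
\begin{proof}
Let $N\in\ZZ[x,y]$ be the constant term of the minimal polynomial of $f$. It is non-zero, and it suffices to show that $N(t(u),t(v))\neq0$. Put $D_1=RD$ and $\lambda=\lambda(D_1)$. By Cauchy's inequalities, the monomials $x^ay^b$ of $N$ satisfy $am+bn\leq D_1$, and the coefficients have absolute value at most $\exp(\lambda)$. There are at most $(D_1+1)^2\leq\exp(2\lambda)$ monomials. So the absolute values of the coefficients sum to at most $\exp(3\lambda)$.

We may suppose that $m\leq n$. Put $\kappa=n^{-1}\log t(v)$, so $\kappa\geq\log2$. Lemma~\ref{L:proportional} gives $|\log t(u)-\kappa m|\leq2$. If $(a,b)$ is the difference of the exponents of two distinct monomials of $N$, then
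\[
|a\log t(u)+b\log t(v)|\geq\kappa|am+bn|-2D_1/\mu\geq(10\log2-3)\lambda>3\lambda .
\]
Thus one term of $N(t(u),t(v))$ is larger in absolute value than all of the others combined.
\end{proof}

\section{A uniform version of Runge's method}\label{S:Runge}
Fix a number field $K\subseteq\CC$, and let $A\geq2$ be an integer. A series $F\in K[[X,Y]]$ is \emph{$A$-bounded} if $A\cdot F(AX,AY)$ has algebraic integer coefficients, and every conjugate of $F$ converges and has absolute value at most $A$ for $|X|,|Y|\leq1/A$. The coefficient of $X^iY^k$ in such a series becomes integral when multiplied by $A^{1+i+k}$, and its conjugates have absolute value at most $A^{1+i+k}$.

\begin{prop}\label{P:Runge}
There is a constant $c\geq1$, depending only on $K$, with the following property. Let $e$ and $R$ be positive integers, let $D\geq\max(A,|r|)$, and suppose that $r=(u,v)$ is $ce^2RD$-good. For $1\leq j\leq J$, let
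\[
\phi_j=x^{a_j}y^{b_j}F_j(x^{-1/e},y^{-1/e}),
\]
where $F_j$ is $A$-bounded, $a_j,b_j\in\frac1e\ZZ_{\geq0}$ and $a_jm+b_jn\leq D$. Then these series converge at $(x,y)=(t(u),t(v))$, where we take positive real roots. Assume that
\begin{enumerate}
\item[(a)] the $\phi_j$ are linearly independent over $\QQ(x,y)$ and generate an extension of degree at most $R$;
\item[(b)] each $\phi_j$ has size at most $D$;
\item[(c)] each $\phi_j$ takes a value in $\ZZ$ at $(t(u),t(v))$.
\end{enumerate}
Then $J\leq ce^2$.
\end{prop}

The bound on $J$ depends on neither $r$ nor $D$. This is what allows us to sum over all the subtrees of Lemma~\ref{L:count}.

\begin{proof}
We take $c$ large in terms of $K$. Since $r$ is $ce^2RD$-good, we have
\begin{equation}\label{E:mu}
\mu\geq\sqrt{c}\,e\sqrt D\geq\sqrt c\,e\log D.
\end{equation}
By \eqref{E:growth}, the numbers $t(u)^{-1/e}$ and $t(v)^{-1/e}$ are at most $2^{-\mu/e}<1/A$. This gives the convergence.

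Put $J_0=882[K:\QQ]e^2$, and suppose that $J\geq J_0$. Consider
\[
f=\sum_{j\leq J_0}\ \sum_{0\leq a\leq D/m}\ \sum_{0\leq b\leq D/n}p_{jab}\,x^ay^b\phi_j,
\]
where $a$ and $b$ run over integers and the $p_{jab}\in\ZZ$ are to be chosen. The number of unknowns lies between $J_0D^2/(mn)$ and four times this. With $a_0=\lceil2D/m\rceil$ and $b_0=\lceil2D/n\rceil$, we can write
\[
f=x^{a_0}y^{b_0}\sum_{i,k\geq0}f_{ik}\,x^{-i/e}y^{-k/e}.
\]
Each $f_{ik}$ is a linear form in the unknowns. Its coefficients have denominator dividing $A^{1+i+k}$, and conjugates of absolute value at most $A^{1+i+k}$. Put $\nu(i,k)=(im+kn)/e$, so $i+k\leq e\nu(i,k)/\mu$.

We require that $f_{ik}=0$ whenever $\nu(i,k)\leq20D$. There are at most $441e^2D^2/(mn)$ such conditions. After clearing denominators and using an integral basis of $K$, they become linear equations over $\ZZ$ with coefficients of absolute value $\exp(O_K(e\lambda(D)))$. There are at most half as many equations as unknowns. Siegel's lemma \cite[Lemma~2.9.1]{BG} gives a non-zero solution with
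\begin{equation}\label{E:Siegel}
\log\sum|p_{jab}|\leq c_1e\lambda(D),
\end{equation}
where $c_1$ depends only on $K$. By \eqref{E:mu}, the right side is at most $D$ when $c\geq c_1^2$.

We now evaluate $f$ at $(t(u),t(v))$. Since $a_0m+b_0n\leq5D$, the factor $x^{a_0}y^{b_0}$ is at most $3^{5D}$. The monomial $x^{-i/e}y^{-k/e}$ is at most $2^{-\nu(i,k)}$. By \eqref{E:mu},
\[
(2A)^{i+k}\leq D^{2(i+k)}\leq\exp\big(2\nu(i,k)/\sqrt c\big).
\]
So for large $c$ we have $A^{i+k}2^{-\nu(i,k)}\leq2^{-i-k}\exp(-\nu(i,k)/2)$. Therefore
\[
|f(t(u),t(v))|\leq3^{5D}\cdot\exp(D)\cdot A\cdot4\exp(-10D)<1 .
\]
This value is an integer by (c), so it is zero.

On the other hand, $f\neq0$ by (a). By (b) and \eqref{E:Siegel}, it has size at most $(c_1+3)eD$. For $c\geq10(c_1+3)$, this contradicts Lemma~\ref{L:nonvanishing}. Hence $J<J_0\leq ce^2$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}
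We regard $\Omega$ as a subset of $V(\QQ)$; constants in this section may depend on it. We must show that $O(L^{3/2+\eps})$ points $P\in\calM\cap\Omega$ satisfy $H(P)\leq2^L$.

First suppose that $\Omega$ is the zero set of a non-zero $F\in\ZZ[V]$. After permuting coordinates, it is enough to count the nodes $g$ of length at most $L$ with $F(P_g)=0$. If $|rg|\leq L$, then $F\circ\Phi_g$ is non-zero and has size $O(L)$ by \eqref{E:size}. So by Lemma~\ref{L:nonvanishing} there is a constant $C$ such that $F(P_{rg})\neq0$ whenever $r$ is $CL$-good. The bound follows from Lemma~\ref{L:count}(ii).

We may therefore assume that $\Omega=\pi(V'(\QQ))$, where $V'$ is normal and geometrically irreducible and $\pi\colon V'\to V$ is finite of degree $d\geq2$. Choose a generator of $\QQ(V')/\QQ(V)$ that is integral over $\ZZ[V]$. After scaling, its minimal polynomial $G$ lies in $\ZZ[V][T]$. The specialization of $G$ at any point of $\calM\cap\Omega$ has an integer root.

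\subsection{Ramification}
Let $\calB$ be the finite set of irreducible curves in $V_{\Qbar}$ over which $\pi$ ramifies.

\begin{lemma}
The set $\calB$ is non-empty.
\end{lemma}
\begin{proof}
The only singular point of $V$ is the origin. By purity of the branch locus, it suffices to show that $V(\CC)-\{0\}$ is simply connected. Projection from the origin identifies the open subset $xyz\neq0$ of $V$ with the complement in $\PP^2$ of the curve $xyz(x^2+y^2+z^2)=0$. The singularities of this curve are ordinary double points, so its complement has abelian fundamental group by the theorem of Deligne and Fulton \cite{Deligne}. That group is generated by meridians $\gamma_1,\gamma_2,\gamma_3$ of the lines and $\gamma_0$ of the conic, with $\gamma_1+\gamma_2+\gamma_3+2\gamma_0=0$. It surjects onto $\pi_1(V(\CC)-\{0\})$.

Along a line of $V$ in the plane $x=0$, both $x$ and $x^2+y^2+z^2=xyz$ vanish to order one. A small loop around this line therefore has class $\gamma_1+\gamma_0$, and it bounds a disk in $V(\CC)-\{0\}$. The same holds for $\gamma_2+\gamma_0$ and $\gamma_3+\gamma_0$. These relations force every $\gamma_j$ to be trivial.
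\end{proof}

Define $\Sigma=\bigcup_{\Gamma\in\calB}\Sigma(\Gamma)$. It is finite and non-empty.

\subsection{Expansions of the roots}
Write $G_g$ for the polynomial obtained by composing the coefficients of $G$ with $\Phi_g$. The ramification index in the next lemma is independent of $g$.

\begin{lemma}\label{L:roots}
There are a number field $K$ and positive integers $e$, $N$ and $C_0$ such that the following holds for all but finitely many nodes $g=(u,v)$. The polynomial $G_g$ splits into linear factors, and each root has the form $x^ay^bF(x^{-1/e},y^{-1/e})$ with $(a,b)=N(u+v)$ and $F\in K[[X,Y]]$. The series $C_0F(C_0X,C_0Y)$ has integral coefficients. Every conjugate of $F$ converges and is bounded by $C_0$ for $|X|,|Y|\leq1/(C_0|g|)$.
\end{lemma}
\begin{proof}
Choose $N$ so that the monic polynomial $G^*(T)=(xy)^{-Nd}G((xy)^NT)$ has coefficients in $\ZZ[[1/x,1/y]]$. Let $\Delta\neq0$ be its discriminant. For a node $s$, consider the monomial substitution
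\[
x^{-i}y^{-k}=\sigma^{i'}\tau^{k'},\qquad\text{where }(i',k')=s\cdot(i,k).
\]
The set of exponents of $\Delta$ has finitely many minimal elements for the product order. Multiply an integer vector whose entries have opposite signs by one of the two nodes of depth one. Then either the entries cease to have opposite signs, or the norm $|\cdot|$ decreases. So there is an $\ell$ such that every node $s$ of depth $\ell$ makes those minimal elements pairwise comparable. For such $s$, the discriminant $\Delta$ is a monomial times a unit of $\QQ[[\sigma,\tau]]$.

The Abhyankar--Jung theorem \cite{PR} says that a monic polynomial with such a discriminant has all its roots in $\Qbar[[\sigma^{1/e},\tau^{1/e}]]$ for some $e$. Write the roots of $G^*$ as $\Theta(\sigma^{1/e},\tau^{1/e})$. Each $\Theta$ is algebraic over $\QQ(X,Y)$, so its coefficients lie in a number field and all its conjugates converge near the origin. By Eisenstein's theorem in several variables \cite{Safonov}, the series $A_0\Theta(A_0X,A_0Y)$ is integral for some positive integer $A_0$. There are finitely many pairs $(s,\Theta)$, so we may fix $K$, $e$ and $A_0$ such that every $\Theta$ is $A_0$-bounded.

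A node $g=(u,v)$ of depth at least $\ell$ is a product $g's$ of nodes with $s$ of depth $\ell$. By Lemma~\ref{L:expansion}(ii), composition with $\Phi_g$ is the substitution of $T_u,T_v$ for $x,y$ in Laurent series. By Lemma~\ref{L:expansion}(iii), it turns each of $\sigma^{1/e}$ and $\tau^{1/e}$ into a series
\begin{equation}\label{E:substitution}
X^iY^k\,(U_u^{p}U_v^{p'})^{1/e},\qquad X=x^{-1/e},\quad Y=y^{-1/e}.
\end{equation}
Here $(i,k)$ is a column of $g'$, so it is non-zero with non-negative entries, and the integers $p,p'$ depend only on $s$. The roots of $G_g$ are obtained by substituting \eqref{E:substitution} into the series $\Theta$ and multiplying by $(T_uT_v)^N$.

Since $(1+e^2T)^{1/e}\in\ZZ[[T]]$, multiplying $X$ and $Y$ by $A_0e^2$ moves \eqref{E:substitution} into $A_0\ZZ[[X,Y]]$. If $C_0$ is large and $|X|,|Y|\leq1/(C_0|g|)$, then $U_u$ and $U_v$ are close to $1$ by Lemma~\ref{L:expansion}(iii), and \eqref{E:substitution} has absolute value at most $2/C_0$. The lemma thus holds with $C_0$ a large multiple of $A_0e^2$.
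\end{proof}

\subsection{The bound for one subtree}
\begin{lemma}\label{L:subtree}
There is a constant $C$ with the following property. Let $r$ be a $CL$-good node and let $w\in\Sigma$. As $g$ runs over the nodes with $|rg|\leq L$ and $P_{rg}\in\Omega$, the vector $gw$ takes at most $C$ values.
\end{lemma}
\begin{proof}
Let $K$, $e$ and $C_0$ be as in Lemma~\ref{L:roots}, and discard the finitely many $g$ excluded there. Let $c$ be the constant of Proposition~\ref{P:Runge}, and fix $k$ with $2^k>ce^2$. Suppose that $gw$ takes more than $k|\Sigma|$ values. Then we can choose $g_1,\dots,g_k$ among our nodes with
\[
g_jw\notin g_1\Sigma\cup\dots\cup g_{j-1}\Sigma\qquad(1\leq j\leq k).
\]
If $C$ is large, the series of Lemma~\ref{L:roots} converge at $P_r$. The specialization of $G_{g_j}$ at $P_r$ is that of $G$ at $P_{rg_j}$. So some root $\theta_j$ of $G_{g_j}$ takes an integer value at $P_r$.

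Choose $\Gamma\in\calB$ with $w\in\Sigma(\Gamma)$. The extension $\Qbar(V)(\theta_j)$ of $\Qbar(V)$ ramifies over $\Phi_{g_j}^{-1}(\Gamma)$. By \eqref{E:equivariant}, none of the extensions $\Qbar(V)(\theta_i)$ with $i<j$ ramifies over this curve, and hence neither does their compositum. So $\theta_j\notin\Qbar(V)(\theta_1,\dots,\theta_{j-1})$. It follows that the $2^k$ products $\prod_{j\in I}\theta_j$, with $I\subseteq\{1,\dots,k\}$, are linearly independent over $\QQ(x,y)$.

These products lie in an extension of $\QQ(x,y)$ of degree at most $R=2d^k$. They have size $O(L)$ by \eqref{E:size}, because the roots of $G$ grow at most polynomially on $V(\CC)$. By Lemma~\ref{L:roots} they have the shape required in Proposition~\ref{P:Runge}, with $A=C_0^kL$ and $D=O(L)$. For large $C$ that proposition gives $2^k\leq ce^2$, a contradiction.
\end{proof}

\subsection{Final steps}
Combine Lemmas~\ref{L:count}(ii) and \ref{L:subtree}, and apply them to each of the six covers obtained from $\pi$ by permuting the coordinates. The conclusion is the following.
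\begin{itemize}
\item[$(*)$] Each $P\in\calM\cap\Omega$ with $H(P)\leq2^L$ can be written as $P_g$, with $g\in\GL_2(\ZZ)$, in such a way that the tuple $(gw)_{w\in\Sigma}$ takes only $O(L^{3/2+\eps})$ values.
\end{itemize}
If $\Sigma$ spans $\QQ^2$, then this tuple determines $g$ and the theorem follows.

Otherwise $\Sigma$ consists of a single pair $\pm w$. A fixed automorphism $\Phi_g$ changes $\log H$ by at most a bounded factor, so we may assume that $w=(1,0)$. Matrices with the same first column and the same determinant differ on the right by a power of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. So by $(*)$, the points in question lie in $O(L^{3/2+\eps})$ orbits of
\[
\Phi\colon(x,y,z)\mapsto(x,z,xz-y).
\]

We claim that $\Omega$ is invariant under a positive power $\Phi^M$. The function $x$ has no pole on any curve of $\calB$, so it is constant on each of them. Thus $\pi$ is \'etale outside a finite union of fibers of $x$, and this union is preserved by $\Phi$. Its complement has finitely generated fundamental group, and hence only finitely many covers of degree $d$. So a positive power of $\Phi$ lifts to an automorphism $\Psi$ of $V'_{\Qbar}$. After replacing $\Psi$ by a power, it commutes with the finite group $\calA$ of automorphisms of $V'_{\Qbar}$ over $V_{\Qbar}$. The Galois conjugates of $\Psi$ lie in $\calA\Psi$, so $\Psi^{|\calA|}$ is defined over $\QQ$. This proves the claim.

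An orbit of $\Phi$ in $\calM$ consists of points $(x,y_j,y_{j+1})$ with $j\in\ZZ$, where $x\geq3$ and
\[
y_{j-1}+y_{j+1}=xy_j,\qquad y_{j-1}y_{j+1}=x^2+y_j^2 .
\]
Index it so that $y_0$ is minimal. Then $y_{-1}y_1\geq(x-1)y_0^2$, which gives $y_0\leq x$. It follows that
\[
(x-1)^{|j|-1}\leq y_j\leq x^{|j|+1}.
\]
Consider the orbits that meet $\Omega$ and have $2^\ell\leq x<2^{2\ell}$, where $\ell\leq L$ is a power of $2$. By the claim, each meets $\Omega$ at a point with $H\leq x^{M+1}$. So by $(*)$, with $2(M+1)\ell$ in place of $L$, there are $O(\ell^{3/2+\eps})$ such orbits. Each contains $O(L/\ell)$ points with $H\leq2^L$. Summing over $\ell$ gives $O(L^{3/2+\eps})$, and the proof of Theorem~\ref{T:main} is complete.

\section{Perfect powers}\label{S:powers}
Put $M(w)=t(w)/3$. By \eqref{E:growth}, it suffices to count the primitive vectors $w$ with positive entries and $|w|\leq L$ for which $M(w)$ is a power. In this section, the \emph{vectors below} a node $r$ are the $rw$ with $w$ primitive, both entries of $w$ positive, and $|rw|\leq L$. There are at most $L^2/(mn)$ of them. Note that $T_w(P_r)=3M(rw)$.

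\subsection{Proof of Proposition~\ref{P:uniform}}
Let $c$ be the constant of Proposition~\ref{P:Runge} for $K=\QQ$, and fix $k$ with $2^{k-3}>c$. Put
\[
e=q,\qquad R=2q^k,\qquad A=D=4kq^2L .
\]
Let $r$ be $ce^2RD$-good. Suppose that $M$ is a $q$-th power at $k$ distinct vectors $rw_1,\dots,rw_k$ below $r$. Consider the $q^{k-1}$ series
\[
T_{w_1}^{j_1/q}\cdots T_{w_k}^{j_k/q},\qquad0\leq j_i<q,\quad j_1+\dots+j_k\equiv0\pmod q .
\]
They take integer values at $P_r$. By Lemma~\ref{L:independent}, each of the $k$ roots $T_{w_i}^{1/q}$ has degree $q$ over the field generated by $\QQ(V)$ and the previous ones. So our series are linearly independent over $\QQ(x,y)$. They have size at most $kL$ by \eqref{E:size}. By Lemma~\ref{L:expansion}(iii) and the inclusion $(1+q^2T)^{1/q}\in\ZZ[[T]]$, each is a monomial times an $A$-bounded series, as Proposition~\ref{P:Runge} requires. That proposition gives $q^{k-1}\leq cq^2$, which is false.

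So $M$ is a $q$-th power at fewer than $k$ vectors below $r$. Since $ce^2RD\ll q^{k+4}L$, the proposition follows from Lemma~\ref{L:count}(ii). \qed

\medskip
We now fix an absolute constant $0<\eta<1/25$ so small that the primes $q\leq L^\eta$ contribute $O(L^{7/4})$ vectors in total. Put $\gamma=\eta/4$.

\subsection{Subtrees at a fixed level}
Let $L^{24/35}\leq h\leq L$. We call a node $r$ of length at most $L$ \emph{admissible at level $h$} if
\[
\max(m,n)\leq h<m+n,\qquad\mu\geq hL^{-\gamma},\qquad\text{and $r$ is $220L$-good.}
\]
There are at most $h^2$ such nodes.

\begin{lemma}\label{L:level}
All but $O(h^2+L^{2-\gamma})$ of the primitive vectors $w$ with positive entries and $|w|\leq L$ lie below a node that is admissible at level $h$.
\end{lemma}
\begin{proof}
If $|w|>h$, then $w$ lies below a node with $\max(m,n)\leq h<m+n$. For a given $\mu$ there are at most $2\mu$ such nodes, and each has at most $2L^2/(\mu h)$ vectors below it. So those with $\mu<hL^{-\gamma}$ account for $O(L^{2-\gamma})$ vectors. By Lemma~\ref{L:count}(i), the remaining ones that are not $220L$-good account for
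\[
\ll\sum_{\mu\geq hL^{-\gamma}}\frac{L^{2+\eps}}{\mu^2}\cdot\frac{L^2}{\mu h}\ll\frac{L^{4+2\gamma+\eps}}{h^3}\leq L^{2-2/35+2\gamma+\eps}
\]
vectors. Since $\gamma<1/100$, this is $O(L^{2-\gamma})$ for small $\eps$.
\end{proof}

\begin{lemma}\label{L:products}
Let $r$ be $220L$-good and let $1\leq j\leq10$. If $\{rw_1,\dots,rw_j\}$ and $\{rw_1',\dots,rw_j'\}$ are different multisets of vectors below $r$, then $\prod M(rw_i)\neq\prod M(rw_i')$.
\end{lemma}
\begin{proof}
The function $\prod T_{w_i}-\prod T_{w_i'}$ is non-zero by Lemma~\ref{L:independent}. It has size at most $11L$ and degree at most $2$ over $\QQ(x,y)$. Apply Lemma~\ref{L:nonvanishing}.
\end{proof}

\subsection{Intermediate exponents}
\begin{lemma}\label{L:middle}
Let $L^\eta\leq Q\leq L^{11/20}$. The number of $w$ for which $M(w)$ is a $q$-th power for some prime $q\in(Q,2Q]$ is $O(L^2Q^{-1/35}+L^{2-\gamma})$.
\end{lemma}
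\begin{proof}
Put $h=LQ^{-4/7}$, so $h\geq L^{24/35}$. Fix $q$ and a node $r$ that is admissible at level $h$. Since $L^\gamma\leq Q^{1/4}$, we have
\begin{equation}\label{E:middle}
\mu\geq LQ^{-23/28}\geq L^{1/2}\qquad\text{and}\qquad L/q\leq\mu Q^{-5/28}.
\end{equation}
Let $E$ be the set of $w$ such that $rw$ is below $r$ and $M(rw)$ is a $q$-th power.

Suppose that $w_1+\dots+w_{10}=w_1'+\dots+w_{10}'$ with all terms in $E$, and put $\rho=\prod M(rw_i)/\prod M(rw_i')$. In this quotient the monomials of Lemma~\ref{L:expansion}(iii) cancel, so
\[
|\log\rho|\leq80L\cdot4^{-\mu}.
\]
On the other hand, $\rho^{1/q}$ is a positive rational number with denominator at most $3^{10L/q}$. By \eqref{E:middle}, this forces $\rho=1$ once $L$ is large. By Lemma~\ref{L:products}, the two sums then have the same terms.

The multisets of ten elements of $E$ thus have distinct sums. These sums lie in $[1,10L/m]\times[1,10L/n]$, so $|E|\ll(L^2/(mn))^{1/10}$. Summing over $m,n\leq h$ and over $q$ gives
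\[
\ll Q\cdot L^{1/5}h^{9/5}=L^2Q^{-1/35}.
\]
The vectors omitted by Lemma~\ref{L:level} do not depend on $q$, and there are $O(L^2Q^{-8/7}+L^{2-\gamma})$ of them.
\end{proof}

\subsection{Large exponents}
Here we use the factorization of Markoff numbers in $\ZZ[i]$, which is classical (see \cite{Cohn}). For a basis $(u,v)$, the integers $M(u)$ and $M(v)$ are coprime, and \eqref{E:Fricke} reads
\[
M(u+v)+M(u-v)=3M(u)M(v),\qquad M(u+v)M(u-v)=M(u)^2+M(v)^2 .
\]
Given a primitive $w$, choose $v$ with $\det(v,w)=1$ and define the ideal
\[
\fa_w=\big(M(w),\ M(v+w)+iM(v)\big)\subseteq\ZZ[i].
\]
Replacing $v$ by $v+w$ multiplies the second generator by $i$ modulo $M(w)$. So $\fa_w$ is independent of $v$, and $\fa_{-w}=\fa_w$. Since $M(v+w)/M(v)$ is a square root of $-1$ modulo $M(w)$, we have $\ZZ[i]/\fa_w\cong\ZZ/M(w)\ZZ$. In particular $4\nmid M(w)$, and $\fa_w$ is coprime to its conjugate when $M(w)$ is odd. Define
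\[
\omega(w)=(\alpha/\bar\alpha)^2,
\]
where $\alpha$ is any generator of $\fa_w$.

\begin{lemma}\label{L:angles}
For every vector $w$ below a node $r=(u_0,v_0)$, the number $\omega(w)$ lies within $8L\cdot2^{-\mu}$ of one of $\omega(u_0)$, $\omega(v_0)$ and $\omega(u_0+v_0)$.
\end{lemma}
\begin{proof}
Let $(u,v)$ be a node, and put $\xi=M(u)+iM(v)$. Since $\det(-v,u+v)=\det(u,v-u)=1$, we have $\xi\in\fa_{u+v}$ and $i\bar\xi\in\fa_{v-u}$. The group $\ZZ[i]/(\xi)$ is cyclic of order $M(u+v)M(u-v)$, so $(\xi)$ has at most one divisor of each norm. Hence $(\xi)=\fa_{u+v}\bar\fa_{u-v}$, and $\omega(u+v)/\omega(u-v)=(\xi/\bar\xi)^2$. This gives
\[
|\omega(u+v)-\omega(u-v)|\leq4\min\big(t(u)/t(v),\,t(v)/t(u)\big).
\]
Now suppose that $(u,v)$ is a descendant of $r$ other than $r$. Then one column $w^*$ of its parent equals $\pm(u-v)$, and the right side is at most $6/t(w^*)\leq8\cdot2^{-\mu}$. The vector $w^*$ is shorter than $u+v$, and it is either a column of $r$ or a vector below $r$. After at most $L$ such steps we arrive at $u_0$, $v_0$ or $u_0+v_0$.
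\end{proof}

We need the following case of Baker's theorem \cite{BW}. Let $\beta_1,\beta_2\in\QQ(i)^\times$ have logarithmic height at most $H_0$, where $H_0\geq1$. Let $b_1,b_2$ be integers of absolute value at most $B_0$, where $B_0\geq2$. If $\beta_1^{b_1}\beta_2^{b_2}\neq1$, then
\begin{equation}\label{E:Baker}
\log|\beta_1^{b_1}\beta_2^{b_2}-1|\geq-C_1H_0^2\log B_0,
\end{equation}
where $C_1$ is an absolute constant.

\begin{lemma}\label{L:large}
The number of $w$ for which $M(w)$ is a $q$-th power for some $q>L^{11/20}$ is $O(L^{2-\gamma})$.
\end{lemma}
\begin{proof}
Put $h=L^{19/20}$. By Lemma~\ref{L:level}, it suffices to show that at most three such vectors lie below a node $r$ that is admissible at level $h$. If there are four, then by Lemma~\ref{L:angles} two of them satisfy
\[
|\omega(w_1)/\omega(w_2)-1|\leq16L\cdot2^{-\mu}.
\]
The numbers $M(w_1)$ and $M(w_2)$ are distinct by Lemma~\ref{L:products}. They are odd, being perfect powers that are not divisible by $4$. So $\fa_{w_j}^2$ is the numerator of the fractional ideal $(\omega(w_j))$, and hence $\omega(w_1)\neq\omega(w_2)$.

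Let $M(w_j)$ be a $q_j$-th power with $q_j>L^{11/20}$; we have $q_j\leq2L$ by \eqref{E:growth}. The ideal $\fa_{w_j}$ is coprime to its conjugate, so it equals $(\alpha_j)^{q_j}$ for some $\alpha_j\in\ZZ[i]$. Thus $\omega(w_j)=(\alpha_j/\bar\alpha_j)^{2q_j}$, and $\alpha_j/\bar\alpha_j$ has logarithmic height $\log|\alpha_j|\leq L^{9/20}$. Now \eqref{E:Baker} gives $\mu\ll L^{9/10}\log L$. For large $L$, this contradicts $\mu\geq hL^{-\gamma}\geq L^{47/50}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:powers}}
A perfect power is a $q$-th power for some prime $q$. The primes $q\leq L^\eta$ contribute $O(L^{7/4})$ vectors. The primes in $(L^\eta,L^{11/20}]$ are covered by $O(\log L)$ applications of Lemma~\ref{L:middle}, and the remaining ones by Lemma~\ref{L:large}. The total is $O(L^{2-\eta/35}\log L)$. Taking $L=\lceil\log_2(3B)\rceil$ proves the theorem with $\delta=\eta/36$. \qed

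\begin{thebibliography}{99}

\bibitem{Aigner} M.~Aigner, \emph{Markov's theorem and 100 years of the uniqueness conjecture}, Springer, 2013.

\bibitem{BW} A.~Baker and G.~W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{BSG} L.~Bary-Soroker and D.~Garzoni, \emph{Hilbert's irreducibility theorem via random walks}, Int. Math. Res. Not. IMRN (2023).

\bibitem{Bombieri} E.~Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''}, Amer. J. Math. \textbf{105} (1983), 295--308.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{BGS1} J.~Bourgain, A.~Gamburd and P.~Sarnak, \emph{Markoff triples and strong approximation}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 131--135.

\bibitem{BGS2} J.~Bourgain, A.~Gamburd and P.~Sarnak, \emph{Markoff surfaces and strong approximation: 1}, arXiv:1607.01530.

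\bibitem{Bowditch} B.~H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998), 697--736.

\bibitem{Chen} W.~Y. Chen, \emph{Nonabelian level structures, Nielsen equivalence, and Markoff triples}, Ann. of Math. \textbf{199} (2024), 301--443.

\bibitem{Coccia} S.~Coccia, \emph{The Hilbert property for integral points of affine smooth cubic surfaces}, J. Number Theory \textbf{200} (2019), 353--379.

\bibitem{Cohn} H.~Cohn, \emph{Markoff forms and primitive words}, Math. Ann. \textbf{196} (1972), 8--22.

\bibitem{CZ06} P.~Corvaja and U.~Zannier, \emph{On the greatest prime factor of Markov pairs}, Rend. Sem. Mat. Univ. Padova \textbf{116} (2006), 253--260.

\bibitem{CZ17} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017), 579--602.

\bibitem{Deligne} P.~Deligne, \emph{Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que des points doubles ordinaires est ab\'elien (d'apr\`es W.~Fulton)}, S\'eminaire Bourbaki 1979/80, exp. 543.

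\bibitem{Dorge} K.~D\"orge, \emph{Einfacher Beweis des Hilbertschen Irreduzibilit\"atssatzes}, Math. Ann. \textbf{96} (1927), 176--182.

\bibitem{Duke} W.~Duke, \emph{Elliptic curves with no exceptional primes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325} (1997), 813--818.

\bibitem{Levin} A.~Levin, \emph{Variations on a theme of Runge: effective determination of integral points on certain varieties}, J. Th\'eor. Nombres Bordeaux \textbf{20} (2008), 385--417.

\bibitem{LM} A.~Lubotzky and C.~Meiri, \emph{Sieve methods in group theory I: powers in linear groups}, J. Amer. Math. Soc. \textbf{25} (2012), 1119--1148.

\bibitem{PR} A.~Parusi\'nski and G.~Rond, \emph{The Abhyankar--Jung theorem}, J. Algebra \textbf{365} (2012), 29--41.

\bibitem{Safonov} K.~V. Safonov, \emph{On power series of algebraic and rational functions in $\CC^n$}, J. Math. Anal. Appl. \textbf{243} (2000), 261--277.

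\bibitem{Serre} J.-P. Serre, \emph{Topics in Galois theory}, second edition, A K Peters, 2008.

\bibitem{Whang} J.~P. Whang, \emph{Arithmetic of curves on moduli of local systems}, Algebra Number Theory \textbf{14} (2020), 2575--2605.

\bibitem{Zagier} D.~Zagier, \emph{On the number of Markoff numbers below a given bound}, Math. Comp. \textbf{39} (1982), 709--723.

\bibitem{Zywina} D.~Zywina, \emph{Hilbert's irreducibility theorem and the larger sieve}, arXiv preprint, 2010.

\end{thebibliography}

\end{document}
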